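\documentclass[10pt]{article}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathsf R}
\newcommand{\Lf}{\mathsf L}

\begin{document}

\title{The Complexity of Hamiltonian Cycles in Grid Graphs with Few Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a grid graph with $n$ vertices and $m$ holes. Sheffield used height functions to decide whether $G$ is Hamiltonian in $O(n^{2+m/2})$ steps for fixed $m$. We show that the exponent has to grow almost linearly with $m$. The problem is W[1]-hard in $m$, and it has no $f(m)n^{o(m/\log m)}$ algorithm unless the Exponential Time Hypothesis fails. The same construction shows that it is NP-hard to decide whether there is a Hamiltonian cycle in a prescribed homotopy class, which answers a question of Sheffield.

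In the other direction, we lower the running time to $O(n^{2+m/3})$. This rests on a structure theorem: if a cycle cover has as few cycles as its homology class allows, then distinct cycles meet only where the height function has slack $O(n^{1/3})$. The exponent $1/3$ in the structure theorem is best possible.
\end{abstract}

\section{Introduction}

Let $G$ be a {\it grid graph}, that is, a finite induced subgraph of $\mathbb Z^2$. A {\it hole} of $G$ is a bounded face other than a unit square. We write $n$ for the number of vertices and $m$ for the number of holes. Itai, Papadimitriou and Szwarcfiter \cite{IPS} proved that Hamiltonicity of grid graphs is NP-complete, while Umans and Lenhart \cite{UL} gave a polynomial algorithm for $m=0$. So the difficulty comes from the holes, and one would like to know how much each hole costs.

Sheffield \cite{S} gave an upper bound. He divided the cycle covers of $G$ into homology classes, indexed by one integer height for each hole, and showed how to minimize the number of cycles within a class in quadratic time. Trying all $O(n^{m/2})$ classes decides Hamiltonicity. He expected that this bound could be improved. He also suggested that the difficulty might lie in choosing a {\it homotopy} class for the cycle, and asked whether the problem is polynomial once that class is given.

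Later work has mostly concerned particular shapes (see, e.g., \cite{KB} and \cite{CX}), or hardness for restricted families with an unbounded number of holes (see \cite{A}, \cite{DR} and \cite{MIT}). We know of no earlier improvement of Sheffield's exponent, and of no earlier result that rules out a running time of the form $f(m)n^{O(1)}$.

Our first result rules this out under standard assumptions, and says much more (Theorem~\ref{thm:red} and Corollary~\ref{cor:hard}). Hamiltonicity of grid graphs is W[1]-hard in $m$, and under the Exponential Time Hypothesis (ETH) it cannot be decided in time $f(m)n^{o(m/\log m)}$. Thus enumerating heights is optimal up to a logarithmic factor in the exponent. In particular, there is no algorithm of the form $n^{O(\sqrt m)}$, which is the form one often finds for planar problems. The reduction stores a whole integer in the height of each hole. It needs no extra holes where its wires cross, because heights are transmitted horizontally and compared vertically through the same solid region. Every Hamiltonian cycle of the graphs we construct surrounds all the holes. So prescribing the homotopy class does not help, and Sheffield's question has a negative answer unless $\mathrm P=\mathrm{NP}$.

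Our second result is that most homology classes can nevertheless be skipped. It is enough to try $O(n^{m/3})$ of them (Theorem~\ref{thm:alg}). The reason is that if two cycles meet at a square of slack $K$ and the number of cycles cannot be reduced, then $G$ must have area of order at least $K^3$ (Theorem~\ref{thm:slack}). The obvious bound is only $K^2$.

We use two outside results without proof: Sheffield's algorithm for a single class, and Marx's lower bound for sparse constraint satisfaction \cite{M}. Sections 3 and 4 give the upper bound. Section 5 gives the lower bound and depends only on Section 2.

\section{Height Functions and Cycle Boundaries}

Apart from notation and part (c) of Lemma~\ref{lem:ray}, this section follows \cite{S}. The rays below are Sheffield's maximal rows, which are closely related to the alternating strips of \cite{UL}. We prove the local facts because we need their exact form.

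\subsection{Heights, Classes and Slack}

We write $[x,y]$ for the unit {\it cell} with lower left corner $(x,y)$. It is {\it even} or {\it odd} according to the parity of $x+y$. A cell whose four corners are in $G$ is a {\it square}. The holes and the unbounded face are the {\it large faces}. Whenever we use heights we assume that $G$ is 2-connected, as every Hamiltonian graph is.

A {\it cover} is a spanning subgraph $H$ with all degrees equal to two. We call the edges of $H$ {\it closed} and the other edges of $G$ {\it open}. Each edge of $G$ has a lower side and a higher side:
\begin{quote}
Across an open vertical edge or a closed horizontal edge, the odd cell is lower. Across a closed vertical edge or an open horizontal edge, the even cell is lower.
\end{quote}
A step from the lower side to the higher side is an {\it ascent}, with increment $+1$. The reverse step is a {\it descent}, with increment $-1$.

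The rule is preserved by even translations and by reflections in the middle line of a row or column. An odd translation reverses all increments, and so does exchanging the coordinates. By composing these two maps, we may exchange the horizontal and vertical directions without reversing increments.

Around a vertex, open edges rise in one rotational direction and closed edges rise in the other. The increments around a vertex of degree four therefore sum to zero, and they define a height function $h$ on any simply connected region of squares. We will often use the {\it rectangle rule}: if one shortest path of cells from $p$ to $q$ ascends at every step, and the rectangle spanned by $p$ and $q$ consists of squares, then every shortest path from $p$ to $q$ ascends at every step.

For two covers $H$ and $H'$, the difference of the increments sums to zero around every vertex. Hence there is an integer function $\tau$ on the faces, unique up to a constant, such that the increment from $p$ to $q$ in $H'$ exceeds that in $H$ by $2(\tau(q)-\tau(p))$. We write $H'=H+\tau$. Conversely, $H+\tau$ is a cover exactly when
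\begin{equation}\label{eq:valid}
\tau(q)-\tau(p)\in\{0,-1\}\quad\text{for every ascent $p\to q$ of $H$.}
\end{equation}
To {\it lower} a set of faces is to subtract its indicator function. The covers $H$ and $H+\tau$ are in the same {\it class} if $\tau$ is constant on the large faces. A cover is {\it optimal} if it has the fewest cycles in its class.

\begin{theorem}[Sheffield {\cite[Section 4]{S}}]\label{thm:S}
Fix $m$. Given a cover of a 2-connected grid graph with $n$ vertices and $m$ holes, an optimal cover in the same class can be found in $O(n^2)$ steps.
\end{theorem}

Let $\delta_H(p,q)$ be the least number of descents on a path of faces from $p$ to $q$. It satisfies the triangle inequality, and
\begin{equation}\label{eq:delta}
\delta_{H+\tau}(p,q)=\delta_H(p,q)+\tau(p)-\tau(q).
\end{equation}
The {\it depth} of $p$ is $\min_a\delta_H(p,a)$ and its {\it codepth} is $\min_a\delta_H(a,p)$, where $a$ ranges over the large faces. Their sum is the {\it slack} of $p$. By (\ref{eq:delta}) the slack depends only on the class.

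Depth vanishes on large faces, changes by at most one at each step, and does not decrease along an ascent. In particular, if $p$ has depth greater than $K$, then all cells within distance $K$ of $p$ are squares. Lowering a set of squares reduces their depths by one and leaves all other depths alone.

\subsection{Boundaries and Rays}

An edge is {\it separating} if its ends lie on different cycles of $H$. A square with a separating edge is a {\it boundary square}.

\begin{lemma}\label{lem:local}
In an optimal cover, every boundary square is of one of two kinds. A {\em corner} has two adjacent closed edges, and its other two edges are separating. A {\em critical} square has exactly one closed edge; the two edges adjacent to it are separating, and the opposite edge is not.
\end{lemma}

A boundary square cannot have two parallel closed edges, since raising or lowering it would merge two cycles. Next, let $uv$ be an edge of a square $Q$ such that neither $u$ nor $v$ lies on a closed edge of $Q$. Then both vertices use their two remaining lattice edges. The cell across $uv$ is thus a square with two parallel closed edges, so $uv$ is not separating. Only the two listed cases remain. $\square$

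\medskip
The boundary squares of an optimal cover are therefore linked by separating edges into {\it boundaries}. Each boundary closes up or has both ends at large faces. It turns at corners, where the height is monotone along it. It goes straight through critical squares, each of which is a {\it maximum} or a {\it minimum} along it. Two consecutive corners turn in opposite directions, since no vertex has three open edges. So the part of a boundary between consecutive critical squares, which we call a {\it segment}, is a diagonal staircase.

Let $Q_0$ be a maximum. Its {\it ray} is the straight line of squares $Q_0,Q_1,\ldots$ that starts away from the closed edge of $Q_0$ and continues for as long as it ascends. Either the ray ascends into a large face, or it ends at a square $Q_{r-1}$, its {\it peak}, from which the next step descends. The edges of the $Q_j$ parallel to the ray are {\it lateral}. Symmetrically, a minimum has a descending ray, which may end at a {\it pit}.

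\begin{lemma}\label{lem:ray}
Let $Q_0$ be a maximum in an optimal cover.
\begin{enumerate}
\item[(a)] Every square of the ray is higher than both of its lateral neighbors.
\item[(b)] If the ray has a peak $Q_{r-1}$, then $r$ is even. Lowering the ray gives an optimal cover in which the lateral edges of the peak are separating.
\item[(c)] If in addition the cells around the peak are squares, then on each side of the ray the three cells beside $Q_{r-2},Q_{r-1},Q_r$ ascend in that order. Here $Q_r$ is the cell after the peak.
\end{enumerate}
The same statements hold for minima with all heights reversed.
\end{lemma}

We may assume that the ray points right, so that $Q_0$ is odd. Part (a) holds for $Q_0$. At a first failure, three consecutive edges at one vertex would rise in the same rotational direction. They would be all open or all closed, which is impossible.

Let $e_j$ be the left edge of $Q_j$. For $j<r$, the edge $e_j$ is closed exactly when $j$ is even, and the lateral edges of $Q_j$ are closed exactly when $j$ is odd. The edge $e_r$ is closed exactly when $r$ is odd. Lowering the ray toggles $e_0$, $e_r$ and all the lateral edges.

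Suppose that $r$ is odd. Before the move, the closed edges of the ray form one path joining the two ends of $e_0$, and one path joining the two ends of $e_j$ for each odd $j$. Afterwards the two ends of $e_j$ are still joined for odd $j\ge3$, but the ends of $e_0$ are joined to the ends of $e_1$. We call this move a {\it splice}. In any cover, optimal or not, a splice merges the cycles through the ends of $e_0$ and $e_1$ if they are different. Here they are different, so optimality forces $r$ to be even.

For even $r$, first lower the peak alone. This merges no cycles, by optimality, and creates at most one new cycle. Lowering the rest of the ray is then a splice that merges two cycles. By optimality again, the first step split a cycle into two parts, one through $e_{r-1}$ and one through $e_r$. The splice joins pieces of two different original cycles, so these two parts remain apart. This proves (b).

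For (c), the first step ascends by (a). A lateral neighbor of the peak is odd, so its left edge is closed. After the move in (b) it is a boundary square, so by Lemma~\ref{lem:local} its right edge is open. The move changed neither edge, and hence the second step ascends too. $\square$

\section{Boundaries Have Little Slack}

All covers in this section are optimal and belong to one class. In each lemma, the hypothesis on depth ensures that the nearby cells we use are squares.

\subsection{Stacks}

A {\it stack} is a sequence of dominoes $D_y=\{[x_y,y],[x_y+1,y]\}$ in consecutive rows, with the following properties. Each left cell $[x_y,y]$ is odd, and $|x_{y+1}-x_y|=1$. The middle edge of each domino is open, and so is the single edge, or {\it link}, shared by two consecutive dominoes. The conditions on edges are equivalent to saying that $2x-h$ has a constant value $c$ on the left cells and the value $c+1$ on the right cells.

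Each end of a link has two open edges, so its other two edges are closed. Together with Lemma~\ref{lem:local}, this gives two facts.
\begin{enumerate}
\item[(S1)] If one link is separating, then all links are. Indeed, if the two links of a domino lie on different cells, both cells are corners. If they lie on the same cell, that cell is critical.
\item[(S2)] If a domino has a separating link on one side, its two edges on the opposite side cannot both be closed. Otherwise the cell without the link has two parallel closed edges, so the middle edge is not separating. The cell with the link is then neither a corner nor critical.
\end{enumerate}

Reading a stack upwards, write $\R$ when $x_y$ increases and $\Lf$ when it decreases. This gives its {\it word}. A {\it tip} is a row with $\R$ just below it and $\Lf$ just above it. The {\it content} of the stack is the number of pairs consisting of an $\R$ and a later $\Lf$. The stack has {\it thickness} at most $b$ if every row has at most $b$ letters $\R$ below it or at most $b$ letters $\Lf$ above it.

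A stack is {\it guarded} if the left cell of each tip lies on the ray of a maximum, and that ray points right. A stack with separating links is guarded, since these left cells are then themselves maxima.

\begin{lemma}\label{lem:advance}
Take a guarded stack whose word begins with $\R$ and ends with $\Lf$, and whose left cells have depth at least $10$. Then one of the following holds.
\begin{enumerate}
\item[(i)] Moving every domino two cells to the right gives a guarded stack.
\item[(ii)] After lowering the ray through one tip, leaving the domino of that tip in place and moving all the others two cells to the right gives a stack with separating links.
\end{enumerate}
The depth of the left cell drops by one at the tip in (ii), and does not drop in any other row.
\end{lemma}

Call row $y$ {\it free} if it ascends from $[x_y,y]$ to $[x_y+3,y]$. By the parity statement in Lemma~\ref{lem:ray}(b), a tip that is not free has a peak at $[x_y+1,y]$. We call such a tip {\it blocked}. The two rows next to a blocked tip are free by Lemma~\ref{lem:ray}(c). If row $y$ is free and $x_{y\pm1}=x_y-1$, then row $y\pm1$ is free by the rectangle rule. Every row can be reached from a tip by steps that decrease $x_y$. Hence all rows except the blocked tips are free.

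In a free row, $2x-h$ takes the values $c+2,c+3$ on the moved domino. If no tip is blocked we get (i). Otherwise lower the ray through one blocked tip. Its domino now also has the values $c+2,c+3$, and its two links are separating by Lemma~\ref{lem:ray}(b).

It remains to exclude a second blocked tip. Suppose that $y$ is the nearest one, say above. By (S1), the moved domino $\{[x_y+1,y-1],[x_y+2,y-1]\}$ has a separating link below it. Its left cell is lower than the peak $[x_y+1,y]$, and its right cell is higher than $[x_y+2,y]$. Both of its upper edges are therefore closed, contrary to (S2).

The claim about depths holds because the dominoes move along ascents. $\square$

\begin{lemma}\label{lem:strip}
Suppose that a guarded stack has content $A\ge1$ and thickness at most $b$, and that its left cells have depth at least $K+b+10$. Then one of its rows contains at least $A$ cells such that all cells within distance $K$ of them are squares.
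\end{lemma}

Apply Lemma~\ref{lem:advance} for as long as the content is positive. Before each step, delete the bottom row while the word begins with $\Lf$, and the top row while it ends with $\R$. These deletions and the steps of type (i) preserve the content. A step of type (ii) replaces one factor $\R\Lf$ by $\Lf\R$, which reduces the content by one. It carries an $\R$ up past the tip and an $\Lf$ down past it, so each row plays this role at most $b$ times. All left cells therefore keep depth at least $K+10$.

The process ends because $G$ is finite, and it has at least $A$ steps. Take two adjacent rows that are present at the last step. At every step at least one of them advances by two cells, so one of them passes over at least $A$ cells. $\square$

\subsection{Short Bends Lead to Small Cycles}

A {\it bend} is a segment whose two critical squares have perpendicular rays. It has an even number $2d$ of steps, and $d$ is its {\it size}. A {\it small cycle} is a cycle of the cover that bounds either one square or a plus-shaped set of five squares. The middle square is its {\it center}.

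\begin{lemma}\label{lem:bend}
Suppose that a bend of size at most $L$ contains a square of depth $D\ge100L$. Then some optimal cover in the class has a small cycle whose center has depth at least $D-4L$.
\end{lemma}

By symmetry, let the bend run from the minimum $[0,0]$, through $[0,1]$, to the maximum $[d,d]$. We may take $h=x+y$ for $0\le x,y\le d$. Call $Z=[d,0]$ the {\it pivot}. We show that either $Z$ is the center of a small cycle, or, after lowering or raising at most one ray, there is a bend of size $d'<d$ whose pivot is within distance $d-d'$ of $Z$. Iterating this proves the lemma. The first pivot has depth at least $D-2L$, and each iteration loses at most $2(d-d')$.

Below $[0,0]$, the boundary ascends along $[0,-1],[1,-1],[1,-2],\ldots$. We call this segment the {\it lower arm}. The segment beyond $[d,d]$ is the {\it upper arm}. The map $[x,y]\mapsto[d-y,d-x]$ reverses heights, fixes $Z$, and exchanges the roles of the two arms.

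If the lower arm ends at $[e,-e]$ with $e<d$, it is a smaller bend with pivot $[e,0]$, and we are done. So assume that neither arm is a smaller bend. Then the lower arm either reaches $[d,-d]$, in which case we call it {\it long}, or ends at a maximum $[e-1,-e]$ with $1\le e\le d$, whose ray points right. A peak of this ray has the form $[e+2t-2,-e]$ with $t\ge1$. If there is such a peak with $2t\le d$, we call $t$ the {\it time} of the arm. In all other cases the time is infinite. Define the time of the upper arm symmetrically.

Suppose first that both times are infinite. If the lower arm is not long, its ray reaches at least column $e+d-1$, and at least column $e+d$ when $d$ is even. In every case, the rectangle rule gives $h[d,-1]=d+1$. By symmetry $h[d+1,0]=d-1$. If $d$ is odd, all four edges of $Z$ are now closed. If $d$ is even, a lower arm that is not long would give $h[d+1,0]=d+1$. So both arms are long, and $h=d+|y|-|x-d|$ within distance two of $Z$. Then the twelve edges around the plus centered at $Z$ are closed.

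Otherwise let $t$ be the smaller time, which we may assume belongs to the lower arm. If a lower arm has time at least $t$, the rectangle rule shows that $[2t-1,-1]$ is higher than $[2t-1,0]$. Applied to the upper arm, this says that the odd cell $C=[d,d-2t+1]$ is higher than its right neighbor. It is also higher than its left neighbor. So both vertical edges of $C$ are closed.

Now lower the ray of the lower arm. By Lemma~\ref{lem:ray}(c) and the rectangle rule, the dominoes with
$$x_{-e}=e+2t-3,\qquad x_y=2t-1+|y|\quad(-e<y\le d-2t)$$
form a stack with $c=2t-1$. Its links are separating by Lemma~\ref{lem:ray}(b) and (S1). The upper left edge of its top domino is closed. The upper right edge is open, but it is not separating because it belongs to $C$. By Lemma~\ref{lem:local}, the boundary must enter this domino at its left cell and pass horizontally through the critical square $[d,d-2t]$.

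If $e\ge2$, the preceding critical square is $[2t,0]$, and we have a bend of size $d-2t$ with pivot $Z$. If $e=1$, it is the former peak $[2t-1,-1]$, and we have a bend of size $d-2t+1$ with pivot $[d,-1]$. $\square$

\subsection{Small Cycles Lead to Large Stacks}

\begin{lemma}\label{lem:grow}
Let $K\ge1$ be an integer, and suppose that the center of a small cycle has depth at least $100K$. Then some optimal cover in the class has a guarded stack of content at least $K^2$ and thickness at most $4K$, whose left cells have depth at least $50K$.
\end{lemma}

Say that the top of a stack is {\it extendable} if two conditions hold. First, the word ends with $\Lf$. Second, the top left cell lies on the upward ray of a minimum, and this minimum is in a row of the stack above which the word has no $\R$. Define an extendable bottom by reflection.

Let $Z$ be the center, and put $\rho=1$ for a single square and $\rho=2$ for a plus. By symmetry we may assume that $Z+(\rho,0)$ is odd. All edges leaving the small cycle are separating, so the squares around it form a diamond-shaped boundary. The dominoes with left cells $Z+(\rho-|y|,y)$, for $|y|\le\rho$, form a stack with separating links and word $\R^\rho\Lf^\rho$. Both of its ends are extendable.

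We claim that a guarded stack with two extendable ends can be advanced as in Lemma~\ref{lem:advance}, changing at most one ray, so that it gains one or two rows at each end and both ends stay extendable.

Let $[x,y]$ be the top left cell. Its ray descends to $[x,y+1]$. If that cell is a pit, call the top {\it blocked}. If not, Lemma~\ref{lem:ray}(b) shows that the ray descends at least to $[x,y+3]$. Row $y$ is free, as in Lemma~\ref{lem:advance}. By the rectangle rule, $2x-h$ takes the values $c+2,c+3$ on the domino with left cell $[x+1,y+1]$. If the top is not blocked, the same holds for the domino with left cell $[x,y+2]$. Add these one or two dominoes above the moved ones, and do the same at the bottom. If no tip and no end is blocked, the claim follows.

Otherwise lower the ray of one blocked tip, or raise the ray of one blocked end. A raised ray lies to the left of the new dominoes in its rows and does not affect their heights. If the top is raised, the left edge of $[x+1,y+1]$ becomes separating. The right edge of this cell is open and its lower edge is closed, so it is a minimum with an upward ray. Its right neighbor is then a corner, and the link below is separating. In every case, a boundary now runs along the new dominoes.

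A second blocked tip is excluded as in Lemma~\ref{lem:advance}. Suppose that the boundary arrives at a blocked top that was not raised. By Lemma~\ref{lem:ray}(c), the cell $[x+1,y+2]$ has the height of the pit. It follows that $[x+2,y+1]$ and $[x+1,y+1]$ are corners, which lead the boundary into $[x+1,y+2]$. But this even cell is lower than both of its horizontal neighbors, so it has two parallel closed edges. This contradiction shows that only one tip or end was blocked.

We thus have a stack with separating links. If its top was not blocked, the rectangle rule shows that $[x+1,y+2]$ is a corner, which leads the boundary into $[x,y+2]$. By Lemma~\ref{lem:ray}(a) this cell is a minimum with an upward ray. So both ends are extendable, and the claim is proved.

After $K$ steps, the word is obtained from $\R^a\Lf^b$, where $K+1\le a,b\le2K+2$, by at most $K$ exchanges of adjacent letters. Its content is at least $(K+1)^2-K$. All the dominoes stay within distance $20K$ of $Z$, and the depth of each cell has changed by at most $K$. $\square$

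\subsection{The Slack Bound}

\begin{theorem}\label{thm:slack}
There is an absolute constant $C$ such that, in any optimal cover of a 2-connected grid graph with $n$ vertices, every boundary square has slack at most $Cn^{1/3}$.
\end{theorem}

Suppose that a boundary square has depth at least $1000K$, where $K\ge1$ is an integer. We show that $G$ has at least $K^3/4$ squares, and hence at least that many vertices. Reversing heights gives the same statement for codepth, and the theorem follows.

Walk uphill along the boundary to a maximum $f$. Its depth is at least $1000K$, and we may assume that its ray points right.

Consider a stretch of boundary through $f$ whose critical squares all have horizontal rays. It meets each row in two corners or in one critical square. Adding to each critical square the next cell of its ray gives a domino with an open middle edge in each row. Consecutive dominoes cannot be aligned, since no vertex has three open edges. They therefore form a stack with separating links. Followed upwards, the boundary ascends along the letters $\R$ and descends along the letters $\Lf$.

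Follow the boundary upwards from $f$. An ascending bend takes it northeast to a maximum whose ray points up. From the start of that bend, the same description applies with the two axes exchanged, and so on. Stop as soon as $K$ descending letters have been read in total. This uses at most $2K$ descents, so every square visited has depth at least $998K$.

If the walk enters a bend of size at most $5K$, then Lemmas~\ref{lem:bend}, \ref{lem:grow} and \ref{lem:strip} give $K^3$ squares. Otherwise the walk stops before it finishes any descending bend. It then has the form
$$W_0,\ B_1,\ W_1,\ \ldots,\ B_r,\ W_r,$$
where each $B_i$ is a bend of size more than $5K$ heading northeast. The piece $W_i$ lies in a stack for even $i$, and in a transposed stack for odd $i$. Let $k_i$ be the number of its descending letters, so that $\sum k_i=K$.

Make the same walk downwards from $f$. If $k_0\ge K/2$ for both walks, the two initial pieces form a stack of content at least $K^2/4$ and thickness at most $K$. Lemma~\ref{lem:strip} then gives $K^3/4$ squares.

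So we may assume that $k_1+\cdots+k_r\ge K/2$ for the upward walk. For $i\ge1$, the last $K$ letters of $B_i$ together with $W_i$ form a stack, or a transposed stack, of content at least $Kk_i$ and thickness at most $K$. For even $i$, Lemma~\ref{lem:strip} gives $K^2k_i$ squares lying in the rows of this stack or in the $K$ rows above them. The next even stack begins more than $K$ rows higher, because the two bends in between each rise by more than $5K$ and the piece in between falls by at most $K$. So these sets of squares are disjoint. The same argument applies to odd $i$, with columns in place of rows. One of the two parities has $\sum k_i\ge K/4$, and it gives $K^3/4$ squares. $\square$

\section{Computing Hamiltonicity with Fewer Classes}

\subsection{Shifting a Group of Holes}

Put $S=\lceil Cn^{1/3}\rceil$ and $\Lambda=2S+5$. Two large faces $a$ and $b$ are {\it close} in a cover $H$ if $\delta_H(a,b)<\Lambda$ or $\delta_H(b,a)<\Lambda$.

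\begin{lemma}\label{lem:shift}
Let $H$ be a Hamiltonian cycle. Suppose that the large faces are split into nonempty sets $A$ and $B$, with no face of $A$ close to a face of $B$. Then there is a Hamiltonian cycle $H+\tau$ with $\tau=1$ on $A$ and $\tau=0$ on $B$.
\end{lemma}

Let $U$ be the set of faces $p$ with $\delta_H(p,A)\le S+2$. It contains $A$, misses $B$, and its indicator function satisfies (\ref{eq:valid}). Put $H_1=H+1_U$. We must show that the class of $H_1$ contains a Hamiltonian cycle.

Let $p$ be a face next to an edge on which $H$ and $H_1$ differ. Then $\delta_H(p,A)$ is $S+2$ or $S+3$. By the triangle inequality, $\delta_H(B,p)\ge S+2$, and at least one of $\delta_H(A,p)$ and $\delta_H(p,B)$ is at least $S+2$. So the depth or the codepth of $p$ is at least $S+2$ in $H$. By (\ref{eq:delta}), the slack of $p$ in $H_1$ exceeds $S$.

Among the optimal covers $H_2=H_1+\theta$ with $\theta=0$ on the large faces, choose one that minimizes $\sum|\theta|$. Suppose that it has more than one cycle. Then some edge $e$ of $H$ is separating in $H_2$. By Theorem~\ref{thm:slack} and the preceding paragraph, $e$ also belongs to $H_1$. Since $e\notin H_2$, the function $\theta$ is nonzero on one side of $e$. That side is a boundary square of $H_2$, and by symmetry we may assume that $\theta>0$ there.

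By (\ref{eq:valid}), $\theta$ does not decrease along ascents of $H_2$. Walk uphill along the boundary to a maximum, and then along its ray. We have $\theta>0$ throughout, so we never enter a large face, and the ray has a peak. By Lemma~\ref{lem:ray}(b), lowering the ray gives an optimal cover with a smaller value of $\sum|\theta|$. This is a contradiction. $\square$

\medskip
The idea of moving toward a target cover without adding cycles comes from \cite{UL} and \cite{S}. Theorem~\ref{thm:slack} is what allows the target to be borrowed from a different class.

\subsection{The Algorithm}

\begin{theorem}\label{thm:alg}
For fixed $m$, one can decide in $O(n^{2+m/3})$ steps whether a grid graph with $n$ vertices and $m$ holes is Hamiltonian, and find a Hamiltonian cycle if it is.
\end{theorem}

Suppose that $G$ is Hamiltonian. Choose a Hamiltonian cycle $H$ for which the closeness graph on the large faces has as few components as possible. If this graph is disconnected, let $A$ be one component and apply Lemma~\ref{lem:shift} repeatedly. Distances within $A$ and within $B$ stay the same, while every $\delta(b,a)$ drops by one each time. Eventually two components become joined, contrary to the choice of $H$. So the closeness graph of $H$ is connected.

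The algorithm first checks that $G$ is 2-connected and finds a cover $H_0$ by a bipartite flow computation. It rejects $G$ if either step fails. Next it lists the spanning trees on the $m+1$ large faces. For every edge of a tree, it guesses an orientation $(a,b)$ and the value $\delta_H(a,b)\in\{0,\ldots,\Lambda-1\}$. By (\ref{eq:delta}), these guesses determine the function $\tau$ with $H=H_0+\tau$ on the large faces, up to a constant. The number of guesses is
$$(m+1)^{m-1}(2\Lambda)^m=O(n^{m/3}).$$
For each guess, extending $\tau$ to the squares is a system of difference constraints (\ref{eq:valid}), which the Bellman--Ford algorithm solves in $O(n^2)$ steps. If there is a solution, we apply Theorem~\ref{thm:S} to $H_0+\tau$. When $G$ is Hamiltonian, one of the guesses gives the class of $H$, and we find a Hamiltonian cycle. $\square$

\section{Encoding Constraints in the Heights of Holes}

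An instance of {\it 2-CSP} consists of variables taking values in $\{1,\ldots,\sigma\}$ and $k$ constraints. Each constraint lists the allowed pairs of values for two variables. We assume that $\sigma\ge2$, that every variable occurs in a constraint, and that the graph of constraints is bipartite. The last condition can be arranged by subdividing each constraint with a copy of one of its variables.

\begin{theorem}\label{thm:red}
From an instance of 2-CSP with $k$ constraints one can construct, in time polynomial in $k$ and $\sigma$, a grid graph $G$ with at most $20k$ holes that is Hamiltonian if and only if the instance is satisfiable. Every Hamiltonian cycle of $G$ surrounds all the holes.
\end{theorem}

The graph will be a wide band of vertical strands, interrupted by long horizontal holes. Changing the height of a hole slides it along the strands. The sides of the holes carry patterns, and two facing patterns are compatible only for prescribed relative shifts.

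\subsection{Strands}

We use the rows of cells $0,\ldots,Y-1$, which lie between the horizontal lines $0,\ldots,Y$. A {\it profile} is an integer function $p$ on the rows such that $|p(y+1)-p(y)|=1$ and $p(y)+y$ is odd. The {\it zigzag} profile $z$ equals $1$ on even rows and $0$ on odd rows.

A {\it reduction} subtracts $2$ from a profile at one or more interior local maxima. If $p'\le p$ and the two profiles agree in the first and last rows, then $p'$ is reached from $p$ by $\frac12\sum(p-p')$ reductions of single rows. To see this, always reduce a row where $p$ is largest among those where $p\ne p'$.

Take a sequence of functions $p_s$, indexed by an interval of integers and built as follows. From a profile $p$, it either repeats $p$ or continues with $(p+p')/2$ and then $p'$, where $p'$ is a reduction of $p$. {\it Strand} $s$ is the path from line $0$ to line $Y$ that crosses row $y$ along the vertical edge at $x=2s+p_s(y)$, with consecutive vertical edges joined along the line between them.

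On each of the lines $1,\ldots,Y-1$, a strand occupies two consecutive vertices. The exception is an averaged strand, which occupies only one vertex on each line bordering a reduced row. On every such line, successive strands occupy adjacent intervals. So the strands are disjoint and fill the region between the first and the last strand, and this region does not depend on the intermediate profiles.

Our first strand will have an odd number and our last an even number. On lines $0$ and $Y$ we join strands $2i-1$ and $2i$ through the one vertex between their ends, and call this a {\it cap}. The result is a cover of a grid graph without holes. The space between strands $s$ and $s+1$ is {\it lane} $s$. The even lanes end in {\it gaps}, that is, at missing vertices, where they open into the unbounded face.

In this cover every rightward step across a vertical edge of the graph is an ascent, with one kind of exception. Crossing an averaged strand in a reduced row is a descent.

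\subsection{Holes and Their Patterns}

Let $y_0,s_0,s_1$ be even, and suppose that the strands $s_0\le s<s_1$ have profile $z$. To make a hole, delete the vertices with
$$2s_0\le x<2s_1,\qquad y_0\le y\le y_0+6.$$
Strand $s$ now has loose ends at $(2s,y_0)$ and $(2s+1,y_0+6)$. We put back some vertices to join these ends in pairs, using three kinds of pieces. We describe them on the lower side, in coordinates where the loose ends are $(0,0),(2,0),\ldots$ and are numbered $0,1,\ldots$.

\begin{enumerate}
\item A {\it tooth} is the path $(0,0),(1,0),(2,0)$. It joins ends $0$ and $1$, and is followed by a gap in lane $1$.
\item A {\it marked block} consists of the paths
$$(2,0),(3,0),(4,0);\qquad (8,0),(9,0),(10,0);$$
$$(0,0),(1,0),(1,1),(2,1),\ldots,(5,1),(5,0),(6,0).$$
It realizes the pairing $12\,|\,03\,|\,45$ and leaves gaps in lanes $3$ and $5$.
\item A {\it free block} consists of the paths
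$$(2,0),(3,0),(3,1),(4,1),(5,1),(5,0),(4,0);\qquad (6,0),(7,0),(8,0);$$
$$(0,0),(1,0),(1,1),(2,1),(2,2),\ldots,(6,2),(6,1),\ldots,(9,1),(9,0),(10,0).$$
These realize $12\,|\,34\,|\,05$. Exchanging the open and closed edges of the cell $[6,0]$ gives $12\,|\,03\,|\,45$ instead. The only gap is in lane $5$.
\end{enumerate}

On the upper side we use the same pieces turned through $180$ degrees. A tooth always takes two strands $2i,2i+1$. On a lower side, block number $i$ takes the strands $6i,\ldots,6i+5$. On an upper side, block number $i$ takes the strands $6i+2,\ldots,6i+7$. The gaps are therefore in the following lanes.
\begin{center}
\begin{tabular}{l|l}
a run of teeth & all odd lanes\\
blocks on a lower side & $6i+5$, and $6i+3$ if block $i$ is marked\\
blocks on an upper side & $6i+1$, and $6i+3$ if block $i$ is marked
\end{tabular}
\end{center}
Every vertex that remains deleted is joined to the middle line $y_0+3$ by a column of deleted vertices. So this operation creates exactly one hole.

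\subsection{The Construction}

For every variable $u$ we use two {\it tracks}, called $u$ and $\bar u$. We also use one {\it reference track}. Let $T$ be the total number of tracks. Give track $u$ the {\it scale} $1$ or $\sigma$, according to the side of the bipartition containing $u$, and give $\bar u$ the other scale. On a track of scale $\kappa$, the value $a$ will be represented by the shift $6\kappa a$.

We make an ordered list of {\it gadgets}, each imposing a relation between the values on two tracks of different scales. First comes one gadget for each variable $u$, requiring the values on $u$ and $\bar u$ to sum to $\sigma+1$. Next comes one gadget for each constraint. Finally the gadgets of the first group are repeated. The number of gadgets is $g\le5k$. Put
$$N=6\sigma^2,\qquad M=2\sigma^2+1,\qquad A=N(4N+8),\qquad B=2TA+6,$$
$$Q=6B+500gN,\qquad P=TA+(T+1)Q,\qquad W=6M(2P+20).$$

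\medskip\noindent{\it Rows.}
From the bottom up, alternate $T+1$ {\it service bands} of $2Q+2$ rows with $T$ {\it track bands} of $4N+12$ rows. The reference track is the lowest track. In a service band, the $Q$ even rows other than its first row are {\it service rows}.

The holes of a track will have $y_0$ equal to the first row of its band plus $2N+2$. For $0\le j\le N$, we {\it shift the track by $j$} by replacing $z$ with $\min(z,q)$. Here $q=z-2j$ on the rows $y_0-1,\ldots,y_0+6$, and $q$ increases by one per row away from them. This changes the profile only inside the band, and takes at most $A$ reductions of single rows.

\medskip\noindent{\it Strands.}
The strands are numbered from $-B-1$ to $g(5W+N)+B$. The first $B+1$ form the {\it left margin} and the last $B+1$ form the {\it right margin}. In between, each gadget in turn receives five {\it sections} of $W$ strands, followed by $N$ spare strands.

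Give the profile $z$ to all strands up to and including the first strand of the right margin. In the right margin, shift every track other than the reference track by $N$. In its last two strands, reduce all the service rows at once.

\medskip\noindent{\it Holes.}
A gadget has four holes. One lies on its first track and spans sections 1, 2 and 3. One lies on its second track and spans sections 3, 4 and 5. The other two lie on the reference track and span sections 2 and 4 respectively. Thus sections 1 and 5 contain one hole each, and the other sections contain two.

Each two-hole section has a set $\Delta\subseteq[-\sigma^2,\sigma^2]$ of allowed differences. In sections 2 and 4 it is $\{\kappa a:1\le a\le\sigma\}$, where $\kappa$ is the scale of the upper track. In section 3 it consists of the numbers $\kappa a-\kappa'a'$, where $\kappa,\kappa'$ are the scales of the upper and lower track and $(a,a')$ is an allowed pair of values on them. The scales are $1$ and $\sigma$, so the number $\kappa a-\kappa'a'$ determines the pair $(a,a')$.

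In a two-hole section, cover the two facing sides with all the blocks that fit in the section. On the lower hole, mark block $i$ when $M$ divides $i$. On the upper hole, mark block $i$ unless $-i$ is congruent modulo $M$ to an element of $\Delta$. All other blocks are free, and all remaining loose ends are joined by teeth.

This defines the vertex set of $G$, and also a cover $H_0$. The graph has $4g\le20k$ holes and polynomial size.

\subsection{From a Hamiltonian Cycle to an Assignment}

Let $H=H_0+\tau$ be a Hamiltonian cycle, with $\tau=0$ on the unbounded face. The {\it shift} of a hole is the value of $-\tau$ on it. We regard $\tau$ as a function on cells. On the squares inside blocks we replace it by its value on the hole.

In $H_0$, rightward steps outside the blocks are ascents, except at the reductions in the right margin. By (\ref{eq:valid}), $\tau$ is therefore nonincreasing along each row up to the right margin, and it drops by at most one at a time. It has to return to zero, so the number of drops in a row is at most the number of reductions of that row. This has three consequences. There are at most $P$ drops in total. The shifts of the holes on a track lie in $[0,N]$ and are nondecreasing from left to right. On the reference track all shifts are zero.

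\begin{lemma}\label{lem:sound}
Every shift is even. In a two-hole section, the upper shift minus the lower shift belongs to $6\Delta$.
\end{lemma}

Left of the right margin and outside the deleted rectangles, the height function of $H_0$ is $x+z(y)$. That of $H$ is $h=x+z(y)+2\tau$. Along a row, $2x-h$ increases by one at each step, except that it increases by three at a drop. Call an integer $\lambda$ {\it intact} if $2x-h$ takes both of the values $2\lambda$ and $2\lambda+1$ in every row. A drop skips two values, so it spoils at most two integers.

Fix a section and a strip of rows between two facing sides, including the two rows that contain the gap cells. The sides may belong to two holes, or to a hole and the bottom of $G$. Let $\lambda$ be intact and at distance at least $N+12$ from both ends of the section. Its two values give a domino in each row, lying within the section, whose left cell is odd. If $[x,y]$ and $[x',y+1]$ are two of these left cells, their heights differ by $2|x-x'|$. This is at most $|x-x'|+1$, so $|x-x'|=1$. The dominoes thus form a chain across the strip whose middle edges and links are not in $H$.

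Along the side of a hole of shift $j$ we have $\tau=-j$, by monotonicity between its gaps. So the chain arrives at what was lane $\lambda-j$ of $H_0$. At the bottom of $G$ it arrives at lane $\lambda$. If both of its ends are gaps, it gives a curve joining two large faces and avoiding $H$. Two such curves in one strip form a closed curve that avoids $H$ and has vertices on both sides, which is impossible.

By the choice of $W$, every residue class modulo $6M$ contains more than $2P+2$ integers far enough from the ends of the section. At least two of them are intact. Hence no residue class can consist of integers $\lambda$ that meet gaps at both ends.

A hole of odd shift would violate this in section 1 or 5, where every even $\lambda$ would meet two gaps. So all shifts are even. Now let $j$ and $j'$ be the upper and lower shifts in a two-hole section, and use the table of gaps. If $j-j'\equiv2\pmod 6$, the gaps $6i+5$ of the upper hole meet the gaps $6i'+1$ of the lower hole. If $j-j'\equiv4\pmod6$, they meet the gaps $6i'+3$ of its marked blocks. So $j-j'=6v$ for an integer $v$ with $|v|\le\sigma^2$. The marked lower blocks then face the upper blocks with $i\equiv-v\pmod M$. These must be free, which means that $v\in\Delta$. $\square$

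\medskip
By sections 2 and 4, every hole on a track of scale $\kappa$ has shift $6\kappa a$ for some value $a\in\{1,\ldots,\sigma\}$. By section 3, the two values in each gadget satisfy its relation. Let $a_1\le\cdots\le a_r$ be the values along track $u$. The two values on $\bar u$ are $\sigma+1-a_1$ and $\sigma+1-a_r$, and they too are nondecreasing. Hence all the $a_i$ are equal. These common values satisfy the instance.

A face lies inside $H$ exactly when a path to it from the unbounded face crosses $H$ an odd number of times. A horizontal path from the left to a hole crosses an odd number of strands of $H_0$, because the first strand is odd, $s_0$ is even, and earlier holes interrupt an even number of strands. Passing from $H_0$ to $H$ changes this parity by the shift, which is even. So $H$ surrounds every hole.

\subsection{From an Assignment to a Hamiltonian Cycle}

Given a satisfying assignment, put the value $a$ of $u$ on track $u$ and the value $\sigma+1-a$ on track $\bar u$. We draw a new system of strands. In the left margin, shift each track by the number $j$ that represents its value, with $j=0$ for the reference track. Keep the resulting profile until the right margin. There, complete the shifts of the other tracks to $N$ and reduce the service rows as before.

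The first and last strands have not changed, so these strands fill the same region. A hole that interrupted the strands $s_0\le s<s_1$ now interrupts the strands $s_0+j\le s<s_1+j$, with the same loose ends. Adding the caps, teeth and blocks gives a cover of $G$.

In a two-hole section, no two facing blocks are both marked. For each facing pair, let exactly one block use the pairing in which its two middle ends are joined. Unpaired blocks near the ends of a section may be set arbitrarily. Call the resulting cover $H_1$.

We claim that $H_1$ has at most $Q$ cycles. Call a strand {\it exceptional} if it lies in a margin or within $N+12$ of the end of a section. There are at most $2B+2+g(12N+150)$ exceptional strands, and the holes cut each into at most three pieces. This makes at most $Q$ pieces, so it suffices to show that every cycle contains one of them.

A cycle that does not would stay in the interior of one section, between two facing sides. Between a hole and the top or bottom of $G$, the teeth join strands $2i,2i+1$ while the caps join strands $2i-1,2i$. The strands there form one winding path, with no cycle. Between two holes, number the strands so that the block of the upper hole takes $0,\ldots,5$ and the block facing it takes $2,\ldots,7$. Depending on which block joins $3$ to $4$, the strands are connected as
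$$0\,\text{--}\,5\,\text{--}\,6,\quad 1\,\text{--}\,2\,\text{--}\,3\,\text{--}\,4\,\text{--}\,7
\qquad\text{or}\qquad
0\,\text{--}\,3\,\text{--}\,4\,\text{--}\,5\,\text{--}\,6,\quad 1\,\text{--}\,2\,\text{--}\,7.$$
So two paths run through the section, and again there is no cycle. This proves the claim.

We merge the cycles using the service rows. Take a service row and any strand $s$ other than the last two. Starting at the cell just right of this strand, the row ascends to a peak at the final reduction. This line of squares has odd length and is higher than its lateral neighbors. By the computation in the proof of Lemma~\ref{lem:ray}, lowering it is a splice between strands $s$ and $s+1$.

Form an auxiliary graph whose vertices are the cycles of $H_1$ and whose edges are these splices. Within one service band the splices link all the strands, since the last two are already joined by a cap. Every cycle crosses some service band, and the first strand crosses all of them. So the auxiliary graph is connected. A spanning tree has fewer than $Q$ edges, and we can realize them in distinct service rows. Distinct service rows have no vertex in common, so these splices do not interfere. Each merges two cycles, and the result is a Hamiltonian cycle. This completes the proof of Theorem~\ref{thm:red}. $\square$

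\subsection{Consequences}

The problem 2-CSP is NP-hard. It is W[1]-hard in $k$, since a clique of size $r$ can be expressed by $\binom r2$ constraints. We also use the following bound.

\begin{theorem}[Marx \cite{M}; see also \cite{KMPS}]
Unless ETH fails, there is no computable $f$ such that 2-CSP with $k$ constraints and a bipartite 3-regular constraint graph can be solved in time $f(k)\sigma^{o(k/\log k)}$.
\end{theorem}

\begin{corollary}\label{cor:hard}
Hamiltonicity of grid graphs is W[1]-hard in the number $m$ of holes. Unless ETH fails, it cannot be decided in time $f(m)n^{o(m/\log m)}$ for any computable $f$. Both statements also hold for deciding whether there is a Hamiltonian cycle in a given homotopy class of the plane minus the holes, and that problem is NP-hard.
\end{corollary}

In Theorem~\ref{thm:red} we have $m=\Theta(k)$ and $n=(k\sigma)^{O(1)}$, which gives the first two statements. A simple closed curve that surrounds all the holes is, when suitably oriented, freely homotopic to a large circle. Prescribing this class therefore excludes no Hamiltonian cycle of $G$. $\square$

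\medskip
The strand construction also shows that Theorem~\ref{thm:slack} is sharp. Take one track band, with no holes and no service bands. Use two margins, shift the track by $N$ in the right one, and put $100A$ strands between them. This graph has $O(N^3)$ vertices. The shift can be moved to the left margin, so the squares of row $y_0$ in the middle part have slack at least $N$. In any cover, the argument of Lemma~\ref{lem:sound} gives an intact even $\lambda$ in the middle part. Its chain joins the top of the graph to the bottom, so its links are separating. Thus every cover has a boundary square of slack at least $N$.

\section{Conclusion and Open Questions}

Under ETH, the best exponent of $n$ for grid graphs with $m$ holes grows at least like $m/\log m$, and it is at most $2+m/3$. We have not determined it exactly, and several other questions remain.

\begin{enumerate}
\item Can the logarithm be removed from the lower bound? By Theorem~\ref{thm:red}, any stronger bound for sparse 2-CSP transfers directly.

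\item Is the problem still W[1]-hard when every hole has bounded size? Our holes are long, because their patterns are repeated many times.

\item Sheffield also asked whether Hamiltonicity is polynomial for hexagonal grid graphs. The case without holes is the one left open in \cite{A} and \cite{DR}. Our results do not settle it, nor do they settle his question about sampling Hamiltonian cycles in polynomial time.
\end{enumerate}

\end{document}
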